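# Tight Coreset Bounds for Tukey Regression

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how many rows of a Tukey regression problem must be kept in order to preserve its cost. For every $A\in\mathbb R^{n\times d}$ and $b\in\mathbb R^n$, some reweighted set of
$$O\big(d\,\varepsilon^{-2}\log(2+n\varepsilon^2/d)\big)$$
rows preserves the Tukey cost of every $x\in\mathbb R^d$ within a factor $1\pm\varepsilon$. We prove a matching lower bound for small $\varepsilon\ge 1/\mathrm{poly}(d)$. One set of weights serves all thresholds, and all nondecreasing losses that are concave in the squared residual, including the Huber and Cauchy losses.

We also give an input-sparsity time algorithm for the general Tukey losses of Clarkson, Wang and Woodruff, which grow like $|t|^p$ below the threshold. It reduces regression to a weighted instance with $O(d^{\max\{1,p/2\}}\varepsilon^{-2}\log^4(d/\varepsilon))$ rows, independently of $n$. The best earlier bound, for $p=2$, was $d^{1+o(1)}\varepsilon^{-2}\log^4 n$, and it required the rows and the solution to have polynomially bounded norms. Our results make no assumption on $A$, $b$ or $x$.

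## 1 Introduction

A standard way to speed up a regression problem with many more rows than columns is to keep a few of the rows, reweight them, and solve the smaller problem. For a loss $M$, write $\|y\|_M=\sum_iM(y_i)$ and $\|y\|_{M,w}=\sum_iw_iM(y_i)$. A vector $w\in\mathbb R^n_{\ge0}$ is an *$\varepsilon$-coreset* if
$$\|Ax-b\|_{M,w}=(1\pm\varepsilon)\|Ax-b\|_M\qquad\text{for all }x\in\mathbb R^d .$$
Its *size* $\|w\|_0$ is its number of nonzero entries.

For $M(t)=|t|^p$ the best size is now well understood. Lewis weight sampling is optimal in $d$ up to logarithms [BLM89, CP15]. Size $O_p(d/\varepsilon^2)$ is possible for $p=2$ [BSS12], for $p=1$ [RR26], and for every $0<p<2$ [SZ26]; see also [DK26]. For $p>2$ and fixed $\varepsilon$, size $O_p(d^{p/2})$ is possible [PT26]. These results use the homogeneity of the loss.

Robust regression often uses losses that are neither homogeneous nor convex. The main example is Tukey's biweight, which up to scaling is
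$$M(t)=\begin{cases}1-(1-t^2/\tau^2)^3&|t|\le\tau,\\ 1&|t|>\tau.\end{cases}$$
Another is the truncated quadratic $\min\{t^2,\tau^2\}$. Under these losses a vector of small cost can have arbitrarily large entries, which obstructs the usual net arguments.

Clarkson, Wang and Woodruff [CWW19] gave the first row sampling algorithm for such losses. It runs in input-sparsity time and reduces regression to $\widetilde O(d^{p/2+O(1)}\varepsilon^{-2}\log^4n)$ rows, assuming norm bounds on the input and on all approximate solutions. Musco, Musco, Woodruff and Yasuda [MMWY22] bounded the total sensitivity by $O(d^{\max\{1,p/2\}}\log n)$ and showed that it can be $\Omega(d\log(n/d))$. Their sampling bounds lose at least one further factor of $d$. Jambulapati, Lee, Liu and Sidford [JLLS24, Theorem 3.17] obtained $d^{1+o(1)}\varepsilon^{-2}\log^4n$ rows for the truncated quadratic, provided that the rows and $x$ have norm $d^{O(1)}$. To our knowledge this is the best previous bound.

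**Notation.** We write $u=(1\pm\varepsilon)v$ for $|u-v|\le\varepsilon v$, and $\mathrm{nnz}(A)$ for the number of nonzero entries of $A$. The pseudoinverse of $H$ is $H^+$, and $\preceq$ is the semidefinite order. We put
$$T_p(t)=\min\{1,|t|^p\},\qquad D=d^{\max\{1,p/2\}}.$$
Throughout, $0<\varepsilon\le1/2$.

### 1.1 Our Assumptions

The input is an arbitrary real matrix and vector. We consider two classes of losses. The first is the class of [CWW19, Assumption 1], with a finite threshold.

**Assumption 1.** There are $0<\tau<\infty$ and constants $p,U\ge1$ such that:

1. $M$ is even, nonnegative, and nondecreasing on $[0,\infty)$;
2. $M(t)/t^p$ is nonincreasing on $(0,\infty)$ and is at most $U$;
3. $M(t)=\tau^p$ for $|t|\ge\tau$.

The lower bound on $M(t)/|t|^p$ for $|t|\le\tau$ required in [CWW19] follows from conditions 2 and 3.

**Assumption 2.** $M(t)=g(t^2)$ for a concave nondecreasing function $g$ on $[0,\infty)$ with $g(0)=0$.

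After scaling, the biweight and the truncated losses $\min\{|t|^p,\tau^p\}$ with $1\le p\le2$ satisfy both assumptions. Assumption 2 also covers the Huber, Cauchy, Welsch and Geman–McClure losses, and $|t|^p$ for $0<p\le2$.

Running times count exact real operations, including evaluations of $M$ and draws of random numbers.

### 1.2 Our Contributions

**Row Sampling Algorithm.** Our first result strengthens the row sampling theorem of [CWW19].

**Theorem 1.1.** *Let $M$ satisfy Assumption 1. There is an algorithm that, given $A$, $b$ and $\varepsilon$, runs in time $O((\mathrm{nnz}(A)+n)\log^2n)+\mathrm{poly}(d\log n/\varepsilon)$ and with probability at least $0.9$ returns both of the following.*

*(a) An $\varepsilon$-coreset of size $O\big(D\varepsilon^{-2}\log n\cdot\log^3(d\log n/\varepsilon)\big)$.*

*(b) A vector $w\ge0$ with $\|w\|_0=O\big(D\varepsilon^{-2}\log^4(d/\varepsilon)\big)$ such that, for $1\le\kappa\le d/\varepsilon$, every $\kappa$-approximate minimizer of $\|Ax-b\|_{M,w}$ is a $(1+\varepsilon)\kappa$-approximate minimizer of $\|Ax-b\|_M$.*

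The factor $D$ in (a) is necessary. Indeed, letting $x\to0$ with $b=0$ shows that a coreset for $M$ is also one for $|t|^p$, and the latter can require $\Omega(D)$ rows (see [BLM89]).

**Coresets of Optimal Size.** If we ask only for existence, the factor $\log^3(d\log n/\varepsilon)$ can be removed.

**Theorem 1.2.** *There is an absolute constant $C$ such that for all $A$, $b$ and $\varepsilon$, some $w\ge0$ with*
$$\|w\|_0\le C\,d\,\varepsilon^{-2}\log(2+n\varepsilon^2/d)$$
*is an $\varepsilon$-coreset simultaneously for all losses satisfying Assumption 2.*

This also improves the bound $O(d\varepsilon^{-2}\log n\log^3(d\log n/\varepsilon))$ of [JLLS24] for the Huber loss. For a single loss $|t|^p$ with $0<p\le2$, the proof gives size $O(d/\varepsilon^2)$ with an absolute constant (Corollary 6.5). For $p<1$ this removes a factor $\min\{1/p,\log 2d\}$ from the bound of Song and Zhang [SZ26].

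**Lower Bound.** Theorem 1.2 is tight for the biweight, and for every other loss that satisfies both assumptions.

**Theorem 1.3.** *For every integer $r\ge1$ there is $c>0$ with the following property. Let $M$ satisfy Assumption 1, let $n\ge d$, and let $d^{-r/2}\le\varepsilon\le c$. Then for some $A\in\mathbb R^{n\times d}$ and $b=0$, every $\varepsilon$-coreset has size at least*
$$c\min\big\{n,\ d\,\varepsilon^{-2}\log(2+n\varepsilon^2/d)\big\}.$$

Thus a dependence on $n$ is needed to preserve all costs, while by Theorem 1.1(b) it is not needed to preserve the good solutions.

## 2 Technical Overview

We describe the ideas for the loss $T_2$. As in [CWW19], both upper bounds repeatedly group the rows by weight and delete a constant fraction of them.

### 2.1 The Structural Theorem and the Row Sampling Algorithm

The structural theorem of [CWW19] locates the large entries of vectors of small cost. We instead describe such vectors in full. We find $\lambda$ disjoint sets of $O(d)$ rows, each of which expresses the same constant fraction of all rows with bounded coefficients. A vector of cost $k$ has cost at most $k/\lambda$ on one of these sets. On the expressed rows, it is therefore the sum of a bounded part and a part lying in one of a few subspaces of dimension $k/\lambda$. This is a real-valued analogue of the counting bound for linear codes of Khanna, Putterman and Sudan [KPS24].

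The unbounded part is handled by counting cells of a hyperplane arrangement, which requires no norm bound. The bounded part is handled by the chaining method of [BLM89, LT91, JLLS24]. To remove the dependence on $n$, we estimate the optimum crudely. Rows of much smaller weight are deleted, and rows of much larger weight are merged into a single group.

### 2.2 Coresets of Optimal Size

Following Reis and Rothvoss [RR20, RR26], we replace random signs by a partial coloring. The colorings in [RR26, SZ26] come from volume or Gaussian measure estimates. Ours comes from linear programming duality and a Rademacher bound: on any $m$ points, the functions
$$a\mapsto\min\Big\{1,\sum_j\mu_jT_2(\langle a,x_j\rangle)\Big\},\qquad\mu_j\ge0,$$
have Rademacher complexity $O(\sqrt{dm})$, however many terms the sum has.

To prove this, we use the classical compound Poisson construction to turn sums into products. A product of characteristic functions evaluated at $\langle a,x_j\rangle$ is an average of functions of one linear form $\langle a,\sum_j\xi_jx_j\rangle$. This reduces the problem to a set system of VC dimension $O(d)$. The corner of $T_2$ at $\pm1$ is produced by taking an absolute value, which commutes with products.

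### 2.3 The Lower Bound

We combine two known constructions. The first is the sequence of geometrically growing, widely separated levels in [MMWY22]. The second is a dense multipartite instance, of the kind used for cuts and for $\ell_p$ [AKW14, SZ26]. Subtracting the costs of two queries isolates one level and forces $\Omega(d/\varepsilon^2)$ rows in it.

## 3 Preliminaries

In Sections 3–6, $a_1,\dots,a_n$ are the rows of $[A\ b]$ and $d$ is their length. This increases $d$ by one and affects only constants. For $S\subseteq[n]$, the matrix with rows $a_i$, $i\in S$, is $A_S$. We write
$$F_w(x)=\sum_iw_iM(\langle a_i,x\rangle),\qquad F=F_{(1,\dots,1)}.$$
Regression is the minimization of $F$ over $\mathcal X=\{x:x_d=-1\}$. Under Assumption 1 we rescale so that $\tau=1$.

The $\sigma_i$ are independent uniform signs. The constant $C$ may change from line to line. It may depend on $p$ and $U$ in Sections 4 and 5, and is absolute elsewhere.

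### 3.1 Facts Regarding the Loss Function

**Lemma 3.1.** *Under Assumption 1, $M=\psi\circ T_p$ for a $U$-Lipschitz function $\psi:[0,1]\to[0,1]$ with $\psi(0)=0$. The ratio $\psi(s)/s$ is nonincreasing and lies in $[1,U]$.*

*Proof.* Let $\psi(s)=M(s^{1/p})$. The claim about the ratio follows from condition 2 and $\psi(1)=1$. It also gives $\psi(0)=0$, by condition 1. For $0<s<s'$ we have $0\le\psi(s')-\psi(s)\le\psi(s)(s'/s-1)\le U(s'-s)$. ∎

**Lemma 3.2.** *Suppose that $|\sum_iz_iT_2(\langle a_i,x\rangle)|\le\eta\sum_iT_2(\langle a_i,x\rangle)$ for all $x\in\mathbb R^d$. Then the same holds with $T_2$ replaced by any $M$ satisfying Assumption 2.*

*Proof.* Fix $x$. Interpolate $g$ linearly between $0$ and the points $\langle a_i,x\rangle^2$, and continue it by a constant after the last point. The result is concave and nondecreasing, so it is a finite nonnegative combination of functions $s\mapsto\min\{1,s/u\}$. Apply the hypothesis to each $x/\sqrt u$ and add. ∎

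### 3.2 Facts Regarding Rademacher Processes

Let $N(V,\|\cdot\|,\delta)$ be the number of balls of radius $\delta$ needed to cover $V$. For a random variable $Z$ and $q\ge1$, let $\|Z\|_{L^q}=(\mathbb E|Z|^q)^{1/q}$. The sets $V$ below are bounded.

**Lemma 3.3 (Contraction).**

*(a) [LT91, Theorem 4.12] If $V\subset\mathbb R^m$ and the $\psi_i$ are $L$-Lipschitz with $\psi_i(0)=0$, then*
$$\Big\|\sup_{v\in V}\Big|\sum_i\sigma_i\psi_i(v_i)\Big|\Big\|_{L^q}\le2L\,\Big\|\sup_{v\in V}\Big|\sum_i\sigma_iv_i\Big|\Big\|_{L^q}.$$

*(b) [Mau16] If $V\subset\mathbb R^{m\times k}$ and the $\Phi_i:\mathbb R^k\to\mathbb R$ are $L$-Lipschitz, then*
$$\mathbb E\sup_{v\in V}\sum_i\sigma_i\Phi_i(v_{i1},\dots,v_{ik})\le\sqrt2L\sum_{j=1}^k\mathbb E\sup_{v\in V}\sum_i\sigma_iv_{ij}.$$

Real Lipschitz functions extend from any subset, so it suffices to check the Lipschitz conditions on the values that occur.

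**Lemma 3.4 (Dudley's inequality; see [Ver18, Theorem 8.1.6]).** *If $0\in V\subset\mathbb R^m$, then*
$$\Big\|\sup_{v\in V}|\langle\sigma,v\rangle|\Big\|_{L^q}\le C\int_0^\infty\sqrt{\log N(V,\ell_2,\delta)}\,d\delta+C\sqrt q\,\operatorname{diam}V.$$

**Lemma 3.5 (Covering numbers).**

*(a) (Dual Sudakov inequality [PT86] and the volume bound.) Let $B$ have $d$ columns and at most $m$ rows, each of Euclidean norm at most $1$, where $m\ge2$. For $0<\delta\le r$,*
$$\log N(\{Bz:\|z\|_2\le r\},\ell_\infty,\delta)\le C\min\{r^2\delta^{-2}\log m,\ d\log(2r/\delta)\}.$$

*(b) (See [Ver18, Theorem 8.3.18].) If $V\subseteq\{0,1\}^m$ has VC dimension at most $\nu$, then $\log N(V,\ell_2,\delta\sqrt m)\le C\nu\log(2/\delta)$ for $0<\delta\le1$.*

### 3.3 Facts Regarding Subset Selection

We use the dual set theorem of Boutsidis, Drineas and Magdon-Ismail [BDM14]. Suppose that $\sum_{i=1}^Nv_iv_i^\top=I_k$, that $\sum_{i=1}^Nu_iu_i^\top=I_l$, and that $k<t\le N$. Then one can find in polynomial time weights $s_i\ge0$, at most $t$ of them nonzero, with
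$$\sum_is_iv_iv_i^\top\succeq(1-\sqrt{k/t})^2I_k,\qquad\sum_is_iu_iu_i^\top\preceq(1+\sqrt{l/t})^2I_l.$$
The following consequence is due to Avron and Boutsidis [AB13].

**Lemma 3.6.** *Given a set $R$ of $N\ge4d$ rows, one can find in polynomial time $S\subseteq R$ with $|S|\le4d$ and $A_S^\top A_S\succeq\frac d{4N}A_R^\top A_R$.*

*Proof.* Let the $v_i$ be the rows, put in isotropic position in their span. Let $u_i=e_i\in\mathbb R^N$ and $t=4d$. Then $\sum_is_iv_iv_i^\top\succeq I/4$ and $s_i\le4N/t=N/d$. Take $S$ to be the support of $s$. ∎

## 4 The Structural Theorem

### 4.1 Finding the Rows to Sample

**Lemma 4.1.** *Let $P\subseteq[n]$, and let $s$ be an integer with $8d\le s\le|P|$. Suppose that $s=|P|$ or $s\ge Cd^2\log n$, and put $\lambda=\lfloor s/(8d)\rfloor$. In time $O((\mathrm{nnz}(A_P)+|P|)\log n)+\mathrm{poly}(s\log n)$, and with probability at least $1-n^{-3}$, one can find*

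- *a set $J\subseteq P$ with $|J|\ge|P|/5$,*
- *disjoint sets $S_1,\dots,S_\lambda\subseteq P$, each of size at most $4d$, and*
- *a matrix $H\succeq0$,*

*such that*
$$a_ia_i^\top\preceq H\preceq64A_{S_j}^\top A_{S_j}\qquad\text{for all }i\in J\text{ and }j\le\lambda.\tag{1}$$

*Proof.* Draw a uniformly random $s$-element subset of $P$. Apply Lemma 3.6 to it $\lambda$ times, each time removing the selected set $S_j$. The remaining set $R$ has at least $s/2$ elements. Let $H=\frac{16d}sA_R^\top A_R$. Then $A_{S_j}^\top A_{S_j}\succeq\frac d{4s}A_R^\top A_R=H/64$ for every $j$.

Let $J_0=\{i\in P:a_ia_i^\top\preceq H/4\}$. Recall that $aa^\top\preceq cH$ holds exactly when $a\in\operatorname{im}H$ and $a^\top H^+a\le c$. The leverage scores of $A_R$ sum to at most $d$, so at most $s/4$ of them exceed $4d/s$. Hence at least $s/4$ sampled rows lie in $J_0$.

If $s=|P|$, this gives $|J_0|\ge|P|/4$. Otherwise, note that $J_0=\{i\in P:a_i^\top Ba_i\le1\}$, where $B$ is $4H^+$ plus a large multiple of the projection onto $\ker H$. Sets of this form are cut out by halfspaces in $\mathbb R^{d^2}$, so there are $n^{O(d^2)}$ of them. By Hoeffding's inequality and a union bound, the sample estimates all their densities within $1/20$, except with probability $n^{-4}$. In that case $|J_0|\ge|P|/5$.

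We test whether $a_i\in\operatorname{im}H$ by taking its inner product with one Gaussian vector in $\ker H$. We estimate every $a_i^\top H^+a_i$ within a factor $2$ by a Johnson–Lindenstrauss map with $O(\log n)$ rows, which fails with probability at most $n^{-4}$. Let $J$ consist of the rows in $\operatorname{im}H$ whose estimate is at most $1/2$. Then $J\supseteq J_0$, and (1) holds. ∎

### 4.2 Vectors of Small Cost

Fix the objects of Lemma 4.1, and write $f_p(x)=\sum_{i\in P}T_p(\langle a_i,x\rangle)$.

**Theorem 4.2.** *Let $p\ge2$. There are a matrix $B\in\mathbb R^{J\times d}$ with rows of norm at most $1$, and a list of at most $|P|$ vectors in $\mathbb R^J$, with the following property. Whenever $f_p(x)\le\alpha\lambda$, we can write*
$$A_Jx=u+Bz,\qquad\|z\|_2\le r:=8(4d)^{1/2-1/p}\alpha^{1/p},$$
*where $u$ lies in the span of at most $\lfloor\alpha\rfloor$ vectors of the list.*

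*Proof.* Let $G_j=A_{S_j}^\top A_{S_j}$ and $B=A_J(H^+)^{1/2}$. By (1), the rows of $B$ have norm at most $1$. The list consists of the vectors $A_JG_j^+a_i$ for $j\le\lambda$ and $i\in S_j$.

Since the $S_j$ are disjoint, some $j$ has $\sum_{i\in S_j}T_p(\langle a_i,x\rangle)\le\alpha$. Write $A_{S_j}x=h+l$, where $h$ holds the entries of absolute value greater than $1$ and $l$ holds the others. Then $h$ has at most $\lfloor\alpha\rfloor$ nonzero entries, and $\|l\|_p^p\le\alpha$.

By (1), the rows of $A_J$ lie in $\operatorname{im}H\subseteq\operatorname{im}G_j$. Therefore
$$A_Jx=A_JG_j^+G_jx=A_JG_j^+A_{S_j}^\top h+Bz,\qquad z=H^{1/2}G_j^+A_{S_j}^\top l.$$
The first term is the required $u$. Using (1) again,
$$\|z\|_2^2\le64\,l^\top A_{S_j}G_j^+A_{S_j}^\top l\le64\|l\|_2^2.$$
Finally, $\|l\|_2\le(4d)^{1/2-1/p}\|l\|_p$ by Hölder's inequality. ∎

## 5 The Row Sampling Algorithm

In this section $M$ satisfies Assumption 1.

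### 5.1 One Recursive Step

A step multiplies the weight of each row $i\in J$ by $1+\sigma_i$. Keep the notation of Section 4. Let $m\ge|P|$ be larger than a suitable constant, and put
$$q=\lceil\ln m\rceil,\qquad\eta=\sqrt{D\log^3m/s},\qquad Z_p=\sup_{x:f_p(x)>0}\frac{|\sum_{i\in J}\sigma_iT_p(\langle a_i,x\rangle)|}{f_p(x)}.$$

**Lemma 5.1.** $\|Z_p\|_{L^q}\le C\eta$.

*Proof.* For $p<2$, Lemma 3.2 gives $Z_p\le Z_2$, and $D=d$ for both exponents. So assume $p\ge2$. Fix $k\in[1,2m]$, let $\alpha=k/\lambda$, and let $r$ be as in Theorem 4.2. Define
$$Y=\big\{(\min\{1,|\langle a_i,x\rangle|\})_{i\in J}:f_p(x)\le k\big\},\qquad W_k=\sup_{y\in Y}\Big|\sum_{i\in J}\sigma_iy_i^p\Big|.$$

Every $y\in Y$ has $\|y\|_\infty\le\rho:=\min\{1,r\}$. Indeed, if $\alpha<1$ then $u=0$ in Theorem 4.2, and if $\alpha\ge1$ then $r\ge1$. Also $\|y\|_p^p\le k$. By the mean value theorem, for $y,y'\in Y$,
$$\Big(\sum_i(y_i^p-y_i'^p)^2\Big)^{1/2}\le p\|y-y'\|_\infty\Big(\sum_i\max\{y_i,y_i'\}^{2p-2}\Big)^{1/2}\le p\sqrt{2k}\,\rho^{p/2-1}\|y-y'\|_\infty.\tag{2}$$

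We next cover $Y$ in $\ell_\infty$ at a scale $\delta\le\rho$. Write $A_Jx=u+Bz$. Since $\|Bz\|_\infty\le r$, clipping the entries of $u$ to $[-1-r,1+r]$ does not change $y$. The vector $u$ lies in one of at most $(m+1)^{\alpha}$ subspaces, each of dimension at most $\alpha$.

In each subspace consider the hyperplanes $u_i=t$, where $i\in J$ and $t$ runs over a grid of mesh at most $\delta/4$ in $[-1-r,1+r]$, endpoints included. There are $N_0=O(m(1+r)/\delta)$ hyperplanes, and they determine at most $(2N_0+1)^\alpha$ sign patterns. Each pattern fixes the clipped vector within $\delta/4$. We have $r\le Cm$. Covering the vectors $Bz$ by Lemma 3.5(a), we obtain
$$\log N(Y,\ell_\infty,\delta)\le C\alpha\log(m/\delta)+C\min\{r^2\delta^{-2}\log m,\ d\log(2r/\delta)\}.$$
Using the second term of the minimum for $\delta<r/d$ and the first otherwise gives
$$\int_0^\rho\sqrt{\log N(Y,\ell_\infty,\delta)}\,d\delta\le C\sqrt{\alpha\log m}+Cr\log^{3/2}m.$$

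Now apply (2) and Lemma 3.4. The diameter contributes $\rho\sqrt q$, which is absorbed by the last term. Since $\rho\le1$, $\rho\le r$ and $\alpha\le r^p$,
$$\|W_k\|_{L^q}\le C\sqrt k\,\rho^{p/2-1}\big(\sqrt{\alpha\log m}+r\log^{3/2}m\big)\le C\sqrt{k\,r^p\log^3m}\le Ck\eta.$$
The last step uses $\lambda\ge s/(16d)$, which gives $r^p\le CDk/s$.

If $0<f_p(x)<1$, we can scale $x$ up until $f_p(x)=1$ without changing the ratio in $Z_p$. Hence $Z_p\le2\max_kW_k/k$, where $k$ runs over the powers of two in $[1,2m]$. Taking the maximum of these $O(\log m)$ variables costs a constant factor in $L^q$. ∎

**Corollary 5.2.** *Fix $k>0$ and $U$-Lipschitz functions $\psi_i$ with $\psi_i(0)=0$. With probability at least $1-m^{-10}$,*
$$\Big|\sum_{i\in J}\sigma_i\psi_i\big(T_p(\langle a_i,x\rangle)\big)\Big|\le C\eta k\qquad\text{whenever }f_p(x)\le k.$$

*Proof.* By Lemma 3.3(a), the supremum of the left side has $L^q$ norm at most $2Uk\|Z_p\|_{L^q}$. By Markov's inequality, it exceeds $e^{10}$ times this bound with probability at most $e^{-10q}$. ∎

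**Lemma 5.3.** *With probability at least $1-m^{-5}$, for all $x\in\mathbb R^d$,*
$$\Big|\sum_{i\in J}\sigma_iM(\langle a_i,x\rangle)\Big|\le C\eta\sum_{i\in P}M(\langle a_i,x\rangle).$$

*Proof.* Let $\vartheta(t)=\psi(t)/t$, with $\psi$ as in Lemma 3.1. Consider the scales $k=2^j\le2m$ with $j\in\mathbb Z$. Call $k$ *flat* if $k\le1$ and $\vartheta(k/m^2)-\vartheta(k)\le1/m$. The function $\vartheta$ is monotone and bounded, and each point lies in $O(\log m)$ of the intervals $[k/m^2,k]$. So only $O(m\log m)$ scales are not flat.

With probability at least $1-m^{-5}$, Corollary 5.2 holds with $\psi_i=\psi$ at all these scales, and also $Z_p\le C\eta$. Take $x$ with $k/2<f_p(x)\le k$; the case $f_p(x)=0$ is trivial. If $k$ is not flat, the left side is at most $C\eta f_p(x)$.

If $k$ is flat, separate the rows with $T_p(\langle a_i,x\rangle)<k/m^2$ from the others. This gives
$$\sum_{i\in P}\big|M(\langle a_i,x\rangle)-\vartheta(k)T_p(\langle a_i,x\rangle)\big|\le Uk/m+f_p(x)/m.$$
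The left side in the lemma is then at most $(UZ_p+C/m)f_p(x)\le C\eta f_p(x)$. In both cases we conclude by $T_p\le M$. ∎

### 5.2 The Recursive Algorithm

Let $L=\lceil20\ln n\rceil+1$. For a large constant $C_1$, let
$$s_0=\lceil C_1dD\varepsilon^{-2}\log^5n\rceil,\qquad m_1=C_1D\varepsilon^{-2}\log n\cdot\log^3(d\log n/\varepsilon).$$

> **Algorithm 1.** Start with $w=(1,\dots,1)$. While $m=\|w\|_0$ exceeds $m_1$:
>
> 1. Partition the support of $w$ into groups of equal weight.
> 2. For each group $P$ with $|P|\ge m/(4L)$, find $J$ by Lemma 4.1 with $s=\min\{|P|,s_0\}$. Replace $w_i$ by $(1+\sigma_i)w_i$ for $i\in J$, using fresh signs.
> 3. Abort if fewer than $m/20$ weights became zero.

*Proof of Theorem 1.1(a).* By step 3 there are at most $L$ rounds. Nonzero weights are powers of two and at most double in a round, so there are at most $L$ groups. The time bound follows from Lemma 4.1.

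The groups treated in step 2 contain at least $3m/4$ rows, so the sets $J$ contain at least $3m/20$ rows. By a Chernoff bound, step 3 aborts with probability $e^{-\Omega(m)}$. By Lemma 5.3, the round multiplies every $F_w(x)$ by $1\pm\delta_m$, where
$$\delta_m=C\sqrt{DL\log^3m/m}+C\sqrt{D\log^3n/s_0}.$$

Since $L\le m\le n$, a round fails with probability $O(m^{-2})$. The values of $m$ decrease geometrically and exceed $m_1$. So for large $C_1$ the total failure probability is at most $0.05$, and
$$\sum\delta_m\le C\sqrt{DL\log^3m_1/m_1}+CL\sqrt{D\log^3n/s_0}\le\varepsilon/10.$$
Multiplying the factors $1\pm\delta_m$ proves the claim. ∎

### 5.3 Removing the Dependence on $n$

We continue from the output of Algorithm 1, so we can afford time polynomial in the number of remaining rows. The system $Ax=b$ has the same solutions as its restriction to these rows. If it is solvable, we return a basis of the remaining rows $a_i$, which proves Theorem 1.1(b) in this case. Otherwise $\mathrm{OPT}:=\inf_{\mathcal X}F>0$. Write $\mathrm{opt}(w)=\inf_{\mathcal X}F_w$.

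**Lemma 5.4.** *Suppose that $\mathrm{opt}(w)>0$ and that $m=\|w\|_0$ exceeds a suitable constant. In time $\mathrm{poly}(m,d)$ one can compute $\Gamma$ with $\mathrm{opt}(w)\le\Gamma\le m^{p+1}\mathrm{opt}(w)$.*

*Proof.* For each $W\in\{0\}\cup\{w_i\}$, let $x_W\in\mathcal X$ minimize $\sum_{i:w_i>W}w_i^{2/p}\langle a_i,x\rangle^2$. Let $\Gamma=\min_WF_w(x_W)$. Clearly $\Gamma\ge\mathrm{opt}(w)$.

Take $x\in\mathcal X$ with $F_w(x)\le2\,\mathrm{opt}(w)$, and let $W$ be the largest candidate that is at most $2\,\mathrm{opt}(w)$. Every row with $w_i>W$ has $|\langle a_i,x\rangle|<1$. Hence $\sum_{w_i>W}w_i|\langle a_i,x\rangle|^p\le2\,\mathrm{opt}(w)$. In $\mathbb R^m$, an $\ell_2$ minimizer is a $\sqrt m$-approximate $\ell_p$ minimizer. Therefore
$$F_w(x_W)\le mW+2Um^{p/2}\mathrm{opt}(w)\le m^{p+1}\mathrm{opt}(w).\qquad∎$$

For a large constant $C_2$, let $m_2=C_2D\varepsilon^{-2}\log^4(d/\varepsilon)$.

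> **Algorithm 2.** While $m=\|w\|_0$ exceeds $m_2$:
>
> 1. Compute $\Gamma$ and put $\Lambda=m\Gamma$. Set all weights below $\Gamma m^{-p-3}$ to zero.
> 2. Put the rows with $w_i\ge\Lambda$ into one group $P_\infty$, in which row $i$ is represented by $\tilde a_i=(w_i/\Lambda)^{1/p}a_i$. Partition the rest of the support into groups of equal weight. Let $L$ be the number of groups.
> 3. Perform steps 2 and 3 of Algorithm 1 with $s=|P|$, counting also the weights set to zero in step 1.

*Proof of Theorem 1.1(b).* Consider a round that takes $w$ to $w'$. The weights are powers of two, so $L=O(\log m)$. Define
$$\phi_i(x)=\min\{\Lambda,w_iM(\langle a_i,x\rangle)\},\qquad G=\sum_i\phi_i,\qquad G'=\sum_i(w_i'/w_i)\phi_i,$$
with sums over the support of $w$. Each multiplier $w_i'/w_i$ is $0$, $1$ or $2$. It follows that
$$\min\{\Lambda,G\}=\min\{\Lambda,F_w\},\qquad\min\{\Lambda,G'\}=\min\{\Lambda,F_{w'}\}.\tag{3}$$
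In particular, $G\ge\mathrm{opt}(w)$ on $\mathcal X$.

Every treated group has $\eta\le\eta_m:=C\sqrt{D\log^4m/m}$. We bound the three contributions to $|G'-G|$.

- The rows deleted in step 1 contribute at most $\mathrm{opt}(w)/m$.
- In a group of equal weight, $\phi_i=w_iM(\langle a_i,x\rangle)$. By Lemma 5.3, these groups contribute at most $C\eta_mG$ in total.
- For $i\in P_\infty$, let $c_i=w_i/\Lambda\ge1$ and $\psi_i(t)=\min\{1,c_i\psi(t/c_i)\}$. This function is $U$-Lipschitz and satisfies $\psi_i(t)\ge t$ on $[0,1]$. Moreover $\phi_i(x)=\Lambda\psi_i(T_p(\langle\tilde a_i,x\rangle))$. Apply Corollary 5.2 to the $\tilde a_i$ at every power of two in $[m^{-p-2},2m]$. The group contributes at most $C\eta_m(G+\Lambda m^{-p-2})\le C\eta_m(G+\mathrm{opt}(w))$.

Thus $G'=(1\pm C\eta_m)G$ on $\mathcal X$. By (3), for every $0<\Lambda_0\le\Lambda$,
$$\min\{\Lambda_0,F_{w'}\}=(1\pm C\eta_m)\min\{\Lambda_0,F_w\}\quad\text{on }\mathcal X.\tag{4}$$
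As before, a round fails or aborts with probability $O(m^{-2})$. For large $C_2$, the total failure probability is at most $0.05$, and the errors $C\eta_m$ sum to at most $\varepsilon/10$.

Fix $\Lambda_0=8(d/\varepsilon)\mathrm{OPT}$. We claim that throughout the algorithm,
$$\min\{\Lambda_0,F_w\}=(1\pm\varepsilon/3)\min\{\Lambda_0,F\}\quad\text{on }\mathcal X.\tag{5}$$
As long as (5) holds, we have $\mathrm{opt}(w)=(1\pm\varepsilon/3)\mathrm{OPT}$. Then $\Lambda\ge m\,\mathrm{opt}(w)\ge\Lambda_0$, so (4) applies to the next round. The errors of the two algorithms sum to at most $\varepsilon/5$, and (5) follows by induction.

Finally, let $x\in\mathcal X$ be a $\kappa$-approximate minimizer for the last $w$. Then $F_w(x)\le\kappa(1+\varepsilon/3)\mathrm{OPT}\le\Lambda_0/4$. By (5), $F(x)<\Lambda_0$ and
$$F(x)\le\frac{F_w(x)}{1-\varepsilon/3}\le(1+\varepsilon)\kappa\,\mathrm{OPT}.\qquad∎$$

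## 6 Coresets of Optimal Size

### 6.1 A Rademacher Bound for Sums of Losses

Fix any $a_1,\dots,a_m\in\mathbb R^d$. Call a family $\mathcal H$ of functions on $\mathbb R^d$ *simple* if
$$\mathbb E\sup_{h\in\mathcal H}\sum_{i=1}^m\sigma_ih(a_i)\le C\sqrt{dm}$$
with an absolute constant $C$. Averages of members of a simple family form a simple family. By Lemma 3.3(b), applying a fixed Lipschitz function to members of at most three simple families also gives a simple family.

**Lemma 6.1.** *Let $\varphi(t)=\mathbb E\cos(\xi t)$ for a fixed symmetric random variable $\xi$ with $\mathbb E\xi^4\le C$, and let $K(t)=\varphi(t)e^{-t^2}$. The functions $a\mapsto\prod_jK(\langle a,x_j\rangle)$, over all finite sequences $(x_j)$ in $\mathbb R^d$, form a simple family.*

*Proof.* A *slab* is a set $\{a:|\langle a,y\rangle|\le t\}$. Let $\mathcal S$ consist of the subsets of $[m]$ cut out by an intersection of four slabs, possibly intersected with the complement of a fifth. Its VC dimension is $O(d)$. By Lemmas 3.4 and 3.5(b), for $0<\beta\le1$,
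$$\mathbb E\max_{S\in\mathcal S,\,|S|\le\beta m}\Big|\sum_{i\in S}\sigma_i\Big|\le C\sqrt{\beta dm\log(2/\beta)}.$$
Let $Z$ be the least number such that $|\sum_{i\in S}\sigma_i|\le Z\cdot(|S|/m)^{1/3}$ for all $S\in\mathcal S$. Summing over $\beta=2^{-j}$ gives
$$\mathbb EZ\le C\sum_{j\ge0}2^{(j+1)/3}\sqrt{2^{-j}(j+1)dm}\le C\sqrt{dm}.$$

Now fix $(x_j)$ and put $Q(a)=\sum_j\langle a,x_j\rangle^2$. Draw the following independently:

- $X=\sum_j\xi_jx_j$, where the $\xi_j$ are independent copies of $\xi$;
- centered Gaussian vectors $Y_1,\dots,Y_4$ with covariance $\sum_jx_jx_j^\top$;
- radii $\rho_1,\dots,\rho_4$ with $\Pr[\rho_l\ge t]=e^{-t^2/2}$ for $t\ge0$.

Let $E=\{a:|\langle a,Y_l\rangle|\le\rho_l\text{ for all }l\le4\}$. Since $\mathbb Ee^{-\langle a,Y_l\rangle^2/2}=(1+Q(a))^{-1/2}$,
$$u(a):=\Pr[a\in E]=(1+Q(a))^{-2}.$$
By independence,
$$v(a):=\mathbb E\big[\mathbf 1_E(a)(1-\cos\langle a,X\rangle)\big]=u(a)\Big(1-\prod_j\varphi(\langle a,x_j\rangle)\Big).$$

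For every $\sigma$ we have $|\sum_i\sigma_iu(a_i)|\le Z$. So the functions $u$ form a simple family.

For $v$, let $S_t=\{i:a_i\in E,\ |\langle a_i,X\rangle|>t\}\in\mathcal S$. We have $\mathbb E\langle a,X\rangle^4\le3\,\mathbb E\xi^4\,Q(a)^2$, and hence
$$\Pr[i\in S_t]\le(1+Q(a_i))^{-2}\cdot CQ(a_i)^2t^{-4}\le Ct^{-4}.$$
Use $1-\cos y=\int_0^\infty\sin t\cdot\mathbf 1[|y|>t]\,dt$ and Jensen's inequality. For every $\sigma$,
$$\Big|\sum_i\sigma_iv(a_i)\Big|\le Z\int_0^\infty\big(\mathbb E|S_t|/m\big)^{1/3}dt\le Z\int_0^\infty\min\{1,Ct^{-4/3}\}\,dt\le CZ.$$
So the functions $v$ also form a simple family.

Finally, $\prod_jK(\langle a,x_j\rangle)=(u-v)\,\omega(u)$, where $\omega(u)=u^{-1}\exp(1-u^{-1/2})$. The function $\omega$ is bounded and Lipschitz on $(0,1]$. Hence this expression is Lipschitz in $(u,v)\in(0,1]\times[0,2]$. ∎

**Lemma 6.2.** *There are functions $M_0,M_1,M_2$ and absolute constants $c_0,c_1,c_2$ and $C_0\ge1$ such that:*

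1. *$T_2=c_0M_0+c_1M_1+c_2M_2$;*
2. *$T_2/2\le M_l\le C_0T_2$ for each $l$;*
3. *for each $l$, the finite products $a\mapsto\prod_j(1-M_l(\langle a,x_j\rangle))$ form a simple family.*

*Proof.* The probability density proportional to $(1+y^2)^{-3}$ has a finite fourth moment. Its characteristic function is $(1+|t|+t^2/3)e^{-|t|}$. Let $\beta\ge0$ be smooth, even, supported in $[-1/4,1/4]$, and normalized by $\int\beta^2=1$. Then $\beta*\beta$ is the characteristic function of the rapidly decreasing density $|\hat\beta|^2/(2\pi)$. The product
$$\varphi_0(t)=(1+|t|+t^2/3)e^{-|t|}\,(\beta*\beta)(t)$$
is therefore a nonnegative characteristic function supported in $[-1/2,1/2]$. Its density is the convolution of the two densities. So that density is even, has a finite fourth moment, and is at least $c(1+y^2)^{-3}$ for some $c>0$.

Let $\chi\ge0$ be smooth, even, supported in $\{1/2\le|t|\le2\}$, and equal to $1$ near $\pm1$. Put
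$$h(t)=\tfrac12(1-t^2)\chi(t),\qquad f(t)=1-T_2(t)-|h(t)|.$$
Near $\pm1$ we have $f(t)=\frac12(1-t^2)$. So $f$ and $h$ are both smooth, even and compactly supported, with $f(0)=1$ and $h(0)=0$.

The Fourier transforms of $fe^{t^2}$ and $he^{t^2}$ are real, even and rapidly decreasing. Hence, for a small absolute constant $\theta>0$, the functions
$$\varphi_1=(1-\theta)\varphi_0+\theta fe^{t^2},\qquad\varphi_2=\varphi_0+\theta he^{t^2}$$
have nonnegative Fourier transforms. They equal $1$ at the origin. Thus they too are characteristic functions of symmetric variables with finite fourth moments.

Let $K_l=\varphi_le^{-t^2}$, and define
$$M_0=1-K_0,\qquad M_1=1-K_1,\qquad M_2=1-|K_2|.$$
Since $K_0\ge0$ and $K_0h=0$, we have $M_2=M_0-\theta|h|$. Also $M_1=(1-\theta)M_0+\theta(1-f)$. Adding these gives $\theta T_2=M_1+M_2-(2-\theta)M_0$, which is property 1.

For property 2, the bound $|K_l|\le e^{-t^2}$ gives $M_l\ge1-e^{-t^2}\ge T_2/2$. In the other direction, $M_l\le2$ and $M_l\le(1-e^{-t^2})+(1-\varphi_l)\le Ct^2$.

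Property 3 follows from Lemma 6.1. For $l=2$ we use in addition that $\prod_j|K_2|=|\prod_jK_2|$ and that the absolute value is Lipschitz. ∎

Let $\mathcal V$ be the cone of all finite sums $v(a)=\sum_j\mu_jT_2(\langle a,x_j\rangle)$ with $\mu_j\ge0$.

**Theorem 6.3.** *The family $\{\min\{1,v\}:v\in\mathcal V\}$ is simple.*

*Proof.* Given $v$, let $v_l(a)=\sum_j\mu_jM_l(\langle a,x_j\rangle)$ for $l=0,1,2$. Let $N_j$ be independent Poisson variables with means $\mu_j$. Then
$$e^{-v_l(a)}=\mathbb E\prod_j\big(1-M_l(\langle a,x_j\rangle)\big)^{N_j}.$$
By Lemma 6.2, the functions $e^{-v_l}$ form a simple family. So do the functions $\bar v_l=\min\{v_l,2C_0^2\}$, which are Lipschitz functions of $e^{-v_l}$. It remains to check the identity
$$\min\{1,v\}=\min\Big\{1,\ \max\Big\{\sum_lc_l\bar v_l,\ \bar v_0/C_0\Big\}\Big\}.$$
If $\bar v_l=v_l$ for all $l$, then $\sum_lc_l\bar v_l=v\ge v_0/C_0$, and the identity holds. Otherwise some $v_l$ exceeds $2C_0^2$. Then $v>2C_0$ and $v_0\ge v/2>C_0$, so both sides equal $1$. ∎

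### 6.2 One Recursive Step

We obtain a partial coloring by optimizing a random linear objective, an idea used by Eldan and Singh [ES18]. The analysis applies Theorem 6.3 to the dual solution.

**Lemma 6.4.** *Let $a_1,\dots,a_m\in\mathbb R^d$ and $\gamma_1,\dots,\gamma_m\in[0,1]$. There is $z\in[-1,1]^m$, with at least $m/8$ entries equal to $-1$, such that*
$$\Big|\sum_iz_i\gamma_iT_2(\langle a_i,x\rangle)\Big|\le C\sqrt{d/m}\,\sum_iT_2(\langle a_i,x\rangle)\qquad\text{for all }x\in\mathbb R^d.$$

*Proof.* Let $\eta=C\sqrt{d/m}$. For $v^+,v^-\in\mathcal V$ define
$$u_i=\operatorname{clip}\Big(\frac{\gamma_i}\eta\big(\min\{8,v^+(a_i)\}-\min\{8,v^-(a_i)\}\big)\Big),$$
where clip is the projection onto $[-1,1]$. By Theorem 6.3 and Lemma 3.3(b),
$$\mathbb E\sup_{v^+,v^-}\sum_i\sigma_iu_i=O(\sqrt{dm}/\eta).$$
If $C$ is large enough, we can therefore fix signs $\sigma$ such that
$$\sum_i\sigma_iu_i\le m/4\qquad\text{for all }v^+,v^-\in\mathcal V.\tag{6}$$

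The vectors in $[-1,1]^m$ with at least $m/8$ entries equal to $-1$ form a compact set. So it suffices to satisfy the conclusion for finitely many points $x_j$. Consider the linear program that minimizes $\sum_i(1-t_i)$ over $t\in[0,1]^m$, subject to
$$\pm\frac1\eta\sum_it_i\sigma_i\gamma_iT_2(\langle a_i,x_j\rangle)\le\sum_iT_2(\langle a_i,x_j\rangle)\qquad\text{for all }j.$$
It is feasible at $t=0$. Let $t^*$ be an optimal solution, with optimal multipliers $\mu_j^\pm\ge0$. Put
$$v^\pm(a)=\sum_j\mu_j^\pm T_2(\langle a,x_j\rangle),\qquad\Delta_i=\frac{\gamma_i}\eta\big(v^+(a_i)-v^-(a_i)\big).$$
By duality, $t^*$ minimizes the Lagrangian
$$\mathcal L(t)=\sum_i\big[1+t_i(\sigma_i\Delta_i-1)-v^+(a_i)-v^-(a_i)\big]$$
over $[0,1]^m$, and $\mathcal L(t^*)=\sum_i(1-t_i^*)\ge0$.

This has two consequences. First, $t_i^*=1$ whenever $\sigma_i\Delta_i<1$. Second, $\mathcal L(0)\ge0$, so $\sum_i(v^+(a_i)+v^-(a_i))\le m$. In particular, at most $m/8$ indices have $v^+(a_i)+v^-(a_i)>8$.

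Let $I$ be the set of the other indices for which $\sigma_i\Delta_i\ge1$. We have $\sigma_iu_i=1$ on $I$, and $\sigma_iu_i\ge-1$ everywhere. So (6) gives $2|I|-m\le m/4$, that is, $|I|\le5m/8$. At least $m/4$ indices therefore have $t_i^*=1$. One of the two vectors $\pm(t_i^*\sigma_i)_i$ has at least $m/8$ entries equal to $-1$, and both satisfy the constraints. ∎

### 6.3 The Recursive Construction

*Proof of Theorem 1.2.* By Lemma 3.2, applied with $z_i=w_i-1$, it suffices to treat $M=T_2$ and all $x\in\mathbb R^d$. Discard the zero rows and give the others weight $1$. For a large absolute constant $C_3$, let
$$m^*=C_3\,d\,\varepsilon^{-2}\log(2+n\varepsilon^2/d).$$

Suppose that the current weights satisfy $F_w\le2F$ and have support size $m>m^*$. Choosing $x$ with $|\langle a_i,x\rangle|\ge1$ for all $i$ shows that $\sum_iw_i\le2n$. Hence at least $m/2$ rows of the support lie in the groups
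$$P_0=\{i:0<w_i\le1\},\qquad P_j=\{i:2^{j-1}<w_i\le2^j\}\quad\big(1\le j\le\lceil\log_2(4n/m)\rceil\big).$$
There are $L\le\log_2(16n/m)$ groups. Those of size at least $m/(4L)$ contain at least $m/4$ rows in total.

Apply Lemma 6.4 to each such group $P_j$ with $\gamma_i=w_i/2^j$, and replace $w_i$ by $(1+z_i)w_i$. The weights stay nonnegative, and at least $m/32$ of them become zero. The change in $F_w(x)$ is at most
$$C\sqrt{\frac{dL}m}\sum_j2^j\sum_{i\in P_j}T_2(\langle a_i,x\rangle)\le C\sqrt{\frac{dL}m}\big(F(x)+2F_w(x)\big)\le C\sqrt{\frac{d\log(16n/m^*)}m}\,F(x).$$

Repeat until the support has size at most $m^*$. The support sizes decrease geometrically. So, for large $C_3$, the accumulated error never exceeds
$$C\sqrt{d\log(16n/m^*)/m^*}\,F(x)\le\varepsilon F(x).$$
This also maintains $F_w\le2F$, which completes the induction. ∎

**Corollary 6.5.** *For every $0<p\le2$, the loss $|t|^p$ has an $\varepsilon$-coreset of size at most $Cd/\varepsilon^2$, where $C$ does not depend on $p$.*

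*Proof.* Given weights with support size $m$, apply Lemma 6.4 to the rows $w_i^{1/p}a_i$ with all $\gamma_i=1$. By Lemma 3.2, replacing $w_i$ by $(1+z_i)w_i$ multiplies every $\sum_iw_i|\langle a_i,x\rangle|^p$ by $1\pm C\sqrt{d/m}$. It also deletes at least $m/8$ rows. Repeat, and sum the geometric series of errors. ∎

## 7 The Lower Bound

In this section $d$ is again the number of columns of $A$, and $b=0$. Fix $r$, and let
$$c_*=(200r)^{-2r},\qquad k=\big\lfloor\min\{c_*\varepsilon^{-2},\,n/d\}^{1/r}\big\rfloor.$$
If $n\ge d$ and $d^{-r/2}\le\varepsilon\le\sqrt{c_*}$, then $1\le k\le d/(2r)$. Choose disjoint sets $V_0,\dots,V_r\subseteq[d]$ with $|V_0|=\lfloor d/2\rfloor$ and $|V_1|=\dots=|V_r|=k$. Let $\mathcal E=V_0\times\dots\times V_r$ and $m=|\mathcal E|$. Then
$$m=\Theta_r(\min\{n,d/\varepsilon^2\}),\qquad m\le\min\{n/2,\,d/\varepsilon^2\}.$$
A *box* is a set $B=B_0\times\dots\times B_r$ with $B_t\subseteq V_t$ for each $t$.

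**Lemma 7.1.** *If at least $m/2$ entries of $u\in\mathbb R^{\mathcal E}$ equal $1$, then some box $B$ has $|\sum_{e\in B}u_e|\ge8\varepsilon m$.*

*Proof.* Give the elements of $V_1\cup\dots\cup V_r$ independent random signs. For $i\in V_0$ let
$$X_i=\sum_{j_1,\dots,j_r}u_{i,j_1,\dots,j_r}\,\sigma_{j_1}\cdots\sigma_{j_r}.$$
Let $N_i\le k^r$ be the number of coefficients of $X_i$ that equal $1$, so that $\mathbb EX_i^2\ge N_i$. Bonami's inequality for polynomials of degree $r$ states that $\mathbb EX_i^4\le9^r(\mathbb EX_i^2)^2$ (see [O'D14, Chapter 9]). By Hölder's inequality,
$$\mathbb E|X_i|\ge3^{-r}\sqrt{N_i}\ge3^{-r}N_i/k^{r/2}.$$

Fix signs with $\sum_i|X_i|\ge3^{-r}m/(2k^{r/2})$, and give each $i\in V_0$ the sign of $X_i$. The signs split $\mathcal E$ into $2^{r+1}$ boxes, and $\sum_i|X_i|$ is a signed sum of the totals of $u$ on these boxes. One of the totals has absolute value at least
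$$\frac{6^{-r}m}{4k^{r/2}}\ge\frac{6^{-r}\varepsilon m}{4\sqrt{c_*}}\ge8\varepsilon m.\qquad∎$$

*Proof of Theorem 1.3.* Rescale so that $\tau=1$. Choose $0<\delta<1$ so small that $\zeta:=M((r+1)\delta)\le\varepsilon/(4n)$. Let $L=\lfloor\log_2(n/m)\rfloor\ge1$.

For each level $l\in\{0,\dots,L-1\}$ and each $e\in\mathcal E$, the matrix $A$ has $2^l$ copies of the row $\delta^{2l}\mathbf 1_e$. Here $\mathbf 1_e$ is the indicator vector of the $r+1$ coordinates in $e$. This uses at most $n$ rows. We pad with zero rows, which we ignore from now on.

Let $w$ be an $\varepsilon$-coreset. A query on which every row has loss $1$ shows that $\sum_iw_i\le2n$. Hence $\sum_i|1-w_i|\le3n$. Fix a level $l$. For $e\in\mathcal E$, let $u_e$ be $1$ minus the average weight of the copies of $e$ at this level.

Given a box $B$, consider two queries. The query $x$ has all coordinates equal to $\delta^{-2l}$. The query $x'$ is obtained from $x$ by multiplying the coordinates in $B_0\cup\dots\cup B_r$ by $\delta$. The losses of the rows are as follows.

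| Rows | Loss at $x$ | Loss at $x'$ |
|---|---|---|
| levels below $l$ | $1$ | $1$ |
| level $l$, $e\notin B$ | $1$ | $1$ |
| level $l$, $e\in B$ | $1$ | $\zeta$ |
| levels above $l$ | at most $\zeta$ | at most $\zeta$ |

Both queries have cost at most $2^{l+1}m+n\zeta$. Let $\Delta(y)=\|Ay\|_M-\|Ay\|_{M,w}$. By the table, $\Delta(x)-\Delta(x')$ differs from $2^l\sum_{e\in B}u_e$ by at most $3n\zeta$. The coreset property now gives
$$2^l\Big|\sum_{e\in B}u_e\Big|\le2\varepsilon(2^{l+1}m+n\zeta)+3n\zeta\le2^l\cdot5\varepsilon m.$$

This holds for every box. By Lemma 7.1, fewer than $m/2$ entries of $u$ equal $1$, so level $l$ contains more than $m/2$ rows of nonzero weight. Summing over the levels,
$$\|w\|_0\ge Lm/2=\Omega_r\big(\min\{n,\ d\,\varepsilon^{-2}\log(2+n\varepsilon^2/d)\}\big).\qquad∎$$

## 8 Conclusions

For the biweight and the truncated quadratic, the worst-case coreset size is $\Theta(\min\{n,\ d\varepsilon^{-2}\log(2+n\varepsilon^2/d)\})$ for small $\varepsilon\ge1/\mathrm{poly}(d)$. If only the good solutions must be preserved, then $\widetilde O(d^{\max\{1,p/2\}}/\varepsilon^2)$ rows suffice for every loss satisfying Assumption 1, and they can be found in input-sparsity time.

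Theorem 1.2 is an existence result. Its linear programs have constraints for every query, and we do not know how to reach the optimal size in polynomial time. For losses that satisfy only Assumption 1, including those with $p>2$, the exact size remains open. Our results concern row sampling, and do not improve the oblivious sketch of [CWW19].
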